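\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ltot}{\mathcal{L}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\mel}[2]{\langle\bpsi^{(#1)}|\vec{#2}|\bpsi^{(#1)}\rangle}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof that Star Graphs are not Quantum Ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

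\begin{abstract}
Berkolaiko, Keating and Winn found the limiting distribution of the mass that
an eigenfunction of a large star graph places on a fixed fraction of the bonds.
We give a short, self-contained proof of their theorem, explicit formula
included, under a weaker condition on the bond lengths. The proof describes a
typical eigenfunction exactly in terms of independent Cauchy variables, so that
the large graph limit becomes a limit theorem for independent, identically
distributed summands. The same description yields eigenfunctions scarred on
any two bonds.
\end{abstract}

\section{Introduction}

A quantum system is called quantum ergodic when almost all of its highly
excited states spread out according to the classical invariant measure. For
quantum graphs the question is posed for a sequence of graphs: the energy is
sent to infinity first, and the number of bonds afterwards. The answer is
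positive for several families, among them graphs built from interval maps
\cite{BKS}. A recent survey is \cite{BGn}.

The standard negative example is the star graph with Neumann conditions.
Keating, Marklof and Winn \cite{KMW} determined the distribution of the
amplitude on one bond. Berkolaiko, Keating and Winn \cite{BKW} then computed
the limiting distribution of the mass on a positive fraction of the bonds,
which is not concentrated at the classical value. Later work has treated the
semi-classical measures of a fixed graph \cite{CdV}, the entropy of the
eigenfunctions \cite{KS} and their multifractality \cite{KU,N}. We know of no
proof of the limit law other than the original one.

That proof starts from the measure of Barra and Gaspard \cite{BG} on the
surface $\sum_j\tan x_j=0$ and writes the constraint as a Fourier integral.
Passing to the limit under this integral requires asymptotics and tail bounds
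for four oscillatory integrals, which are adapted from \cite{KMW}. An auxiliary
density is then expressed through the complex error function and integrated by
a contour argument. Two appendices justify the exchanges of limits.

Here we solve the constraint instead. In the variables $t_j=\tan x_j$, the
uniform measure on the torus is a product of Cauchy laws, and the flux through
the surface carries the weight $\sum_jL_j(1+t_j^2)$. The $j^{\rm th}$ term of
this weight cancels the Cauchy density of $t_j$. In that term, the constraint
merely fixes $t_j$ and leaves all the other variables independent. The large
graph limit then follows from $(1+z/v+o(1/v))^v\to\rme^z$. To identify the
limit we need only the mean of the sign of one random variable, and an
integration by parts makes that calculation absolutely convergent.

Several ingredients have precedents. Proposition \ref{prop:cauchy} is a
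probabilistic form of the Barra--Gaspard theorem, equivalent to the Jacobian
formula in \cite[section 3]{KMW}, and our proof of it adapts the thickening
argument given there. The Cauchy law of $\sum_j\tan kL_j$ at a generic $k$ is
also in \cite{KMW}. Splittings of the Barra--Gaspard measure into pieces
weighted by the bond lengths occur in \cite[section 3]{CdV} and \cite{ABB}.
Treating a heavy-tailed sum jointly with its sum of squares goes back at least
to \cite{LMRS}. The passage from a ratio to a linear combination is taken from
\cite{BKW}, and the inversion formula is that of Gil-Pelaez \cite{GP}. None of
these results is assumed. We use only Weyl's equidistribution theorem and
textbook facts about Fourier integrals and convergence in distribution.

\subsection{Main results}

Let $\bpsi^{(n)}$ be the normalised eigenfunction belonging to the
$n^{\rm th}$ positive eigenvalue of a star graph with bond lengths
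$L_1,\ldots,L_b$ (see section \ref{sec:star}). The lengths are always assumed
to be linearly independent over $\Q$. An observable $\vec f=(f_j)_{j=1}^b$ has
matrix elements
\[
 \mel{n}{f}=\sum_{j=1}^b\int_0^{L_j}f_j(x)\,\psi^{(n)}_j(x)^2\rmd x .
\]
Fix an integer $\alpha\geq2$, take $b=\alpha v$, and let $\vec B$ equal $1$ on
bonds $1,\ldots,v$ and $0$ on the rest. The three theorems below correspond to
the three theorems of \cite{BKW}, the second being the main one.

\begin{theorem}\label{thm:finite}
If $\alpha v\geq3$, there is a probability density $p_v$ on $[0,1]$ such that,
for every continuous $h$,
\[
 \lim_{N\to\infty}\frac1N\sum_{n=1}^Nh\bigl(\mel{n}{B}\bigr)
 =\int_0^1h(x)p_v(x)\rmd x .
\]
\end{theorem}

In the omitted cases, $\alpha=1$ and $\alpha v=2$, the matrix elements converge
to a constant and no density exists.

\begin{theorem}\label{thm:main}
Suppose that $\max_jL_j/\min_jL_j\to1$ as $v\to\infty$. Then there is a
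continuous probability distribution function $F$ such that
$\int_0^Rp_v(x)\rmd x\to F(R)$ for every $R\in(0,1)$. With $\eta=1/R-1$,
\begin{equation}\label{eq:F}
 F(R)=\frac12-\frac1{\pi\alpha}\Re\int_{-\infty}^\infty P_\eta(\xi)
 \bigl(\arg\tau_\eta(\xi)-\rmi\log|\tau_\eta(\xi)|\bigr)\rmd\xi ,
\end{equation}
where the integral is improper, the argument is the principal one, and
\begin{align*}
 P_\eta(\xi)={}&\frac1{\sqrt{\pi\eta}}\,\rme^{-\rmi\pi/4+\rmi\xi^2/4\eta}
 +\frac{\alpha-1}{\sqrt\pi}\,\rme^{\rmi\pi/4-\rmi\xi^2/4},\\
 \tau_\eta(\xi)={}&\frac{2\sqrt\eta}{\sqrt\pi}\,\rme^{\rmi\pi/4+\rmi\xi^2/4\eta}
 +\xi\erf\Bigl(\frac{\rme^{-\rmi\pi/4}\xi}{2\sqrt\eta}\Bigr)\\
 &+(\alpha-1)\left[\frac2{\sqrt\pi}\,\rme^{-\rmi\pi/4-\rmi\xi^2/4}
 +\xi\erf\Bigl(\frac{\rme^{\rmi\pi/4}\xi}2\Bigr)\right].
\end{align*}
\end{theorem}

\begin{remark}
In \cite{BKW} the lengths lie in $[\bar L,\bar L+\Delta L]$, where $\bar L>0$
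is fixed and $v\Delta L\to0$. Theorem \ref{thm:main} needs only
$\Delta L\to0$. Quantum ergodicity would force $F$ to jump from $0$ to $1$ at
$1/\alpha$, so the continuity of $F$ rules it out without any evaluation of
\eqref{eq:F}.
\end{remark}

\begin{theorem}\label{thm:scars}
For any two distinct bonds $i_1,i_2$ of a fixed star graph there are indices
$n_1<n_2<\cdots$ such that, for every $\vec f$ with integrable components,
\[
 \lim_{r\to\infty}\mel{n_r}{f}=\frac1{L_{i_1}+L_{i_2}}
 \left(\int_0^{L_{i_1}}f_{i_1}(x)\rmd x+\int_0^{L_{i_2}}f_{i_2}(x)\rmd x\right).
\]
\end{theorem}

\section{Eigenfunctions of a star graph}\label{sec:star}

The graph consists of the intervals $[0,L_j]$, $j=1,\ldots,b$, joined at $0$.
An eigenfunction satisfies $-\psi_j''=k^2\psi_j$ together with
\[
 \psi_1(0)=\cdots=\psi_b(0),\qquad \sum_j\psi_j'(0)=0,\qquad\psi_j'(L_j)=0 .
\]
For $k>0$ this means that $\psi_j(x)=a_j\cos k(x-L_j)$, where
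$a_j\cos kL_j=A$ does not depend on $j$ and $\sum_ja_j\sin kL_j=0$. By rational
independence, at most one of the numbers $\cos kL_j$ vanishes. If one did, $A$
and then all the $a_j$ would vanish. The positive eigenvalues are therefore the
squares of the positive zeros $k_1<k_2<\cdots$ of
\[
 Z(k):=\sum_jt_j(k),\qquad\text{where}\quad
 \vec t(k):=(\tan kL_1,\ldots,\tan kL_b).
\]

Let $q_1<q_2<\cdots$ be the positive poles of $Z$, and put $\Ltot=\sum_jL_j$.
The poles form $b$ disjoint progressions with steps $\pi/L_j$, so
$q_n/n\to\pi/\Ltot$. We have $Z'=\sum_jL_j(1+t_j^2)>0$. Thus $Z$ is positive on
$(0,q_1)$ and increases from $-\infty$ to $\infty$ on $(q_n,q_{n+1})$, and this
interval contains $k_n$.

For $\vec t\in\R^b$ define
\[
 m_j(\vec t):=\frac{L_j(1+t_j^2)}{\sum_iL_i(1+t_i^2)} .
\]
At $k=k_n$ we have $\psi_j(x)^2=\frac12A^2(1+t_j^2)(1+\cos2k(x-L_j))$, whose
integral over the bond is $\frac12A^2(L_j(1+t_j^2)+t_j/k)$. Summing over $j$
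gives the normalisation $A^2=2/Z'(k_n)$. By the Riemann--Lebesgue lemma, every
integrable $\vec f$ then satisfies
\begin{equation}\label{eq:mass}
 \mel{n}{f}=\sum_j\frac{m_j(\vec t(k_n))}{L_j}\int_0^{L_j}f_j(x)\rmd x+o(1)
 \qquad\text{as }n\to\infty .
\end{equation}

\section{Distribution on a fixed graph}

Let $\vec C=(C_1,\ldots,C_b)$ have independent components, each with the Cauchy
density $1/(\pi(1+t^2))$. Independently, choose a bond $J$ with
$\Prob(J=j)=L_j/\Ltot$. Writing $\vec e_j$ for the coordinate vectors, set
\[
 \vec T:=\vec C-(C_1+\cdots+C_b)\,\vec e_J .
\]
In words, the $J^{\rm th}$ component of $\vec C$ is replaced by minus the sum
of the others. Given $J$, the vector $\vec T$ has a strictly positive density
on the hyperplane $\Sigma:=\{\vec t:\sum_jt_j=0\}$.

\begin{proposition}\label{prop:cauchy}
For every bounded continuous function $H$ on $\R^b$,
\[
 \lim_{N\to\infty}\frac1N\sum_{n=1}^NH(\vec t(k_n))=\E H(\vec T).
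\]
\end{proposition}

\begin{proof}
Vague convergence of probability measures to a probability measure implies weak
convergence, so we may take $H$ to have compact support. Let $\omega$ be its
modulus of continuity for the norm $\|\vec t\|=\sum_j|t_j|$. Choose a
continuous probability density $\rho$ supported in $[-\varepsilon,\varepsilon]$
and put
\[
 G(\vec t):=H(\vec t)\,\rho\Bigl(\sum_it_i\Bigr)\sum_jL_j(1+t_j^2).
\]
On $(q_n,q_{n+1})$ all the $t_j(k)$ increase, so
$\|\vec t(k)-\vec t(k_n)\|=|Z(k)|$. Moreover $\rho(Z(k))Z'(k)$ is a probability
density on this interval. Hence
\begin{equation}\label{eq:thick}
 \left|H(\vec t(k_n))-\int_{q_n}^{q_{n+1}}G(\vec t(k))\rmd k\right|
 \leq\omega(\varepsilon).
\end{equation}

Weyl's theorem \cite{W} says that, for rationally independent $L_j$, the
average of a continuous function on $(\R/\pi\mathbb Z)^b$ along
$(kL_1,\ldots,kL_b)$, $0\leq k\leq K$, tends to its mean over the torus as
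$K\to\infty$. Since $G$ has compact support, $G(\tan x_1,\ldots,\tan x_b)$
extends by zero to such a function, and its mean is $\E G(\vec C)$. Therefore
\begin{align*}
 \lim_{N\to\infty}\frac1N\int_{q_1}^{q_{N+1}}G(\vec t(k))\rmd k
 &=\frac\pi\Ltot\,\E G(\vec C)\\
 &=\sum_j\frac{L_j}\Ltot\int_{\R^b}H(\vec t)\,\rho\Bigl(\sum_it_i\Bigr)
 \rmd t_j\prod_{i\neq j}\frac{\rmd t_i}{\pi(1+t_i^2)}\\
 &=\int_\R\rho(z)\,\E H(\vec T+z\vec e_J)\rmd z ,
\end{align*}
where in the $j^{\rm th}$ term we replaced the variable $t_j$ by
$z=\sum_it_i$. The last expression is within $\omega(\varepsilon)$ of
$\E H(\vec T)$. Combine this with \eqref{eq:thick} and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:finite}]
Put $M_v:=m_1+\cdots+m_v$. By \eqref{eq:mass}, proposition \ref{prop:cauchy}
and the uniform continuity of $h$ on $[0,1]$, the limit exists and equals
$\E h(M_v(\vec T))$. It remains to see that $M_v(\vec T)$ has a density.

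Our assumptions give $b-v\geq2$. The rational function $M_v$ is thus
non-constant on $\Sigma$: it is positive at the origin and tends to $0$ along
the line spanned by $\vec e_{b-1}-\vec e_b$. Its gradient on $\Sigma$ vanishes
only on a null set, and near every other point $M_v$ is a local coordinate. So
null sets have null preimages in $\Sigma$, as required.
\end{proof}

\section{The limit of many bonds}

For $\xi\in\R$ and $\Re a\geq0$ define
\begin{equation}\label{eq:Lambda}
 \Lambda(\xi,a):=\frac1\pi\int_{-\infty}^\infty
 \frac{1-\rme^{-au^2}\cos\xi u}{u^2}\rmd u .
\end{equation}
The integrand is bounded in modulus by $\min(|a|+\xi^2/2,\,2/u^2)$, so
$\Lambda$ is continuous. It is even in $\xi$, and
$\Lambda(s\xi,s^2a)=s\Lambda(\xi,a)$ for $s>0$.

\begin{proposition}\label{prop:limit}
Under the hypothesis of theorem \ref{thm:main}, $M_v(\vec T)$ converges in
distribution to
\[
 M:=\frac{U+\chi S^2}{U+V+S^2}.
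\]
Here $S$ is real, $U$ and $V$ are almost surely positive, and
\begin{equation}\label{eq:joint}
 \E\,\rme^{\rmi\xi S-aU-a'V}=\rme^{-\Lambda(\xi,a)-(\alpha-1)\Lambda(\xi,a')}
 \qquad(\Re a,\ \Re a'\geq0).
\end{equation}
The variable $\chi\in\{0,1\}$ is independent of $(S,U,V)$, with
$\Prob(\chi=1)=1/\alpha$.
\end{proposition}

\begin{proof}
Put
\[
 S_v:=\frac1v\sum_{j=1}^{\alpha v}C_j,\qquad
 U_v:=\frac1{v^2}\sum_{j\leq v}C_j^2,\qquad
 V_v:=\frac1{v^2}\sum_{j>v}C_j^2 .
\]
Substituting $C_1=vu$ and using dominated convergence,
\[
 v\Bigl(1-\E\,\rme^{\rmi\xi C_1/v-aC_1^2/v^2}\Bigr)
 =\frac1\pi\int_{-\infty}^\infty\frac{1-\rme^{-au^2}\cos\xi u}{u^2+v^{-2}}\rmd u
 \longrightarrow\Lambda(\xi,a).
\]
By independence, $\E\,\rme^{\rmi\xi S_v-aU_v-a'V_v}$ tends to the right side of
\eqref{eq:joint}. L\'evy's continuity theorem, applied with imaginary $a,a'$,
shows that $(S_v,U_v,V_v)$ converges in distribution to some
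$(S,U,V)\in\R\times[0,\infty)^2$. The limit satisfies \eqref{eq:joint}, since
the exponential is bounded and continuous on this set. As $a\to+\infty$ we have
$\E\,\rme^{-aU}=\rme^{-\sqrt a\Lambda(0,1)}\to0$, so $U>0$ almost surely, and
likewise $V>0$. The variable $\chi_v:=\mathbf 1_{\{J\leq v\}}$ is independent
of $\vec C$, and $\Prob(\chi_v=1)\to1/\alpha$.

Replacing every $L_j$ by $1$ in the function $M_v$ changes it by a factor which
tends to $1$ uniformly. After this replacement its value at $\vec T$ is
\[
 \frac{1/v+U_v+\chi_vD_v}{\alpha/v+U_v+V_v+D_v},\qquad\text{where}\quad
 D_v:=\frac{T_J^2-C_J^2}{v^2}=S_v^2-2S_v\frac{C_J}v .
\]
Since $C_J$ is a standard Cauchy variable, $C_J/v\to0$ in probability. The
continuous mapping theorem finishes the proof.
\end{proof}

Next we evaluate $\Lambda$. For $\Re a\geq0$, $a\neq0$, let
$g_a(\xi):=(4\pi a)^{-1/2}\rme^{-\xi^2/4a}$, with the principal square root.

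\begin{lemma}\label{lem:Lambda}
For $\Re a\geq0$, $a\neq0$,
\[
 \Lambda(\xi,a)=\frac{2\sqrt a}{\sqrt\pi}\,\rme^{-\xi^2/4a}
 +\xi\erf\Bigl(\frac\xi{2\sqrt a}\Bigr)
 \qquad\text{and}\qquad\partial_\xi^2\Lambda(\xi,a)=2g_a(\xi).
\]
\end{lemma}

\begin{proof}
The proposed expression is even in $\xi$, with first derivative
$\erf(\xi/2\sqrt a)$ and second derivative $2g_a$. If $\Re a>0$,
differentiating \eqref{eq:Lambda} twice gives
$\pi^{-1}\int\rme^{-au^2}\cos\xi u\rmd u=2g_a(\xi)$. Integration by parts gives
$\Lambda(0,a)=(2a/\pi)\int\rme^{-au^2}\rmd u=2\sqrt{a/\pi}$. The two even
functions therefore coincide for $\Re a>0$, and by continuity also for
$\Re a=0$.
\end{proof}

\section{Proof of theorem \ref{thm:main}}

Let $F$ be the distribution function of $M$, a variable with values in $(0,1)$.
Fix $R\in(0,1)$, and let $c=-\eta$ if $\chi=1$ and $c=1$ if $\chi=0$. Then
\[
 X:=V-\eta U+cS^2=(U+V+S^2)(1-M/R)
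\]
has the sign of $R-M$. Since $p_v$ is the density of $M_v(\vec T)$,
proposition \ref{prop:limit} leaves two things to prove: that $\Prob(X=0)=0$,
and that $\Prob(X>0)$ is given by \eqref{eq:F}.

We drop the subscript $\eta$. By lemma \ref{lem:Lambda},
\[
 \tau(\xi)=\Lambda(\xi,\rmi\eta)+(\alpha-1)\Lambda(\xi,-\rmi),\qquad
 P=\tau''=2g_{\rmi\eta}+2(\alpha-1)g_{-\rmi}=2\alpha\,\E g_{-\rmi c}.
\]
For imaginary $a\neq0$, Fresnel's integral gives $\int_0^\infty g_a=1/2$, and
integration by parts gives $\int_\xi^\infty g_a=O(1/\xi)$ as $\xi\to\infty$.
As $\tau'(0)=0$, the function $Q(\xi):=\int_\xi^\infty P$ satisfies
\[
 Q(0)=\alpha,\qquad Q(\xi)=O(1/\xi),\qquad\tau'=\alpha-Q .
\]
In particular $\tau(\xi)\sim\alpha\xi$ as $\xi\to\infty$. Also $\Re\tau>0$
everywhere, because for $a\neq0$ the integrand in \eqref{eq:Lambda} has
positive real part almost everywhere. Hence
\begin{equation}\label{eq:dom}
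 \int_0^\infty\frac{|Q(\xi)\tau'(\xi)|}{\Re\tau(\xi)}\rmd\xi<\infty ,
\end{equation}
the integrand being continuous and $O(\xi^{-2})$.

We now compute $\phi(s):=\E\,\rme^{\rmi s^2X}$ for $s>0$. For real $y$,
completing the square gives
\[
 \int_{-K}^Kg_{-\rmi c}(\xi)\,\rme^{\rmi\xi y}\rmd\xi
 =\rme^{\rmi cy^2}\int_{-K-2cy}^{K-2cy}g_{-\rmi c}(\xi)\rmd\xi .
\]
Since Fresnel's integral converges, the right side is bounded uniformly in $K$
and $y$, and tends to $\rme^{\rmi cy^2}$ as $K\to\infty$. Put $y=sS$, multiply
by $\rme^{\rmi s^2(V-\eta U)}$ and take expectations. The variable $c$ is
independent of $(S,U,V)$, and \eqref{eq:joint} and the scaling of $\Lambda$
give $\E\,\rme^{\rmi s\xi S+\rmi s^2(V-\eta U)}=\rme^{-s\tau(\xi)}$. By bounded
convergence, evenness and an integration by parts,
\begin{equation}\label{eq:phi}
 \phi(s)=\frac1\alpha\int_0^\infty P\,\rme^{-s\tau}\rmd\xi
 =\rme^{-s\tau(0)}-\frac s\alpha\int_0^\infty Q\,\tau'\rme^{-s\tau}\rmd\xi .
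\end{equation}
Because $|s\rme^{-s\tau}|\leq1/\Re\tau$, dominated convergence and
\eqref{eq:dom} show that $\phi(s)\to0$ as $s\to\infty$. A law whose
characteristic function vanishes at infinity has no atoms, so $\Prob(X=0)=0$.

Dirichlet's integral can be written
$\sgn x=\frac4\pi\int_0^\infty\sin(s^2x)\,s^{-1}\rmd s$, and its partial
integrals are bounded uniformly in $x$. Taking expectations at $x=X$, we get
\[
 \Prob(X>0)=\frac12+\frac12\E\sgn X
 =\frac12+\frac2\pi\int_0^\infty\Im\phi(s)\,\frac{\rmd s}s .
\]
Insert the last expression in \eqref{eq:phi} and integrate over $s$ first, as
Fubini's theorem and \eqref{eq:dom} allow. For $\Re z>0$ we have
$\int_0^\infty\Im(\rme^{-sz})\,s^{-1}\rmd s=-\arg z$ and
$\int_0^\infty\rme^{-sz}\rmd s=1/z$. Thus
\begin{align*}
 \Prob(X>0)&=\frac12-\frac2{\pi\alpha}\Im\left(\alpha\log\tau(0)
 +\int_0^\infty Q\,\frac{\tau'}\tau\rmd\xi\right)\\
 &=\frac12-\frac2{\pi\alpha}\Im\int_0^\infty P\log\tau\rmd\xi .
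\end{align*}
The second line undoes the integration by parts, using $Q\log\tau\to0$ at
infinity; this also shows that the last integral converges. Finally, $P$ and
$\tau$ are even, and
$\Im(P\log\tau)=\Re\bigl(P(\arg\tau-\rmi\log|\tau|)\bigr)$. This is
\eqref{eq:F}. \qed

\section{Scars on two bonds}

\begin{proof}[Proof of theorem \ref{thm:scars}]
For each positive integer $r$, the point $r(\vec e_{i_1}-\vec e_{i_2})$ lies in
$\Sigma$, which is the support of the law of $\vec T$. By proposition
\ref{prop:cauchy}, infinitely many of the vectors $\vec t(k_n)$ are within
distance $1$ of it. We may therefore choose $n_1<n_2<\cdots$ with
$\vec t(k_{n_r})=r(\vec e_{i_1}-\vec e_{i_2})+O(1)$. As $r\to\infty$, the mass
$m_j(\vec t(k_{n_r}))$ tends to $L_j/(L_{i_1}+L_{i_2})$ if $j\in\{i_1,i_2\}$,
and to $0$ otherwise. The theorem now follows from \eqref{eq:mass}.
\end{proof}

In \cite{BKW} such states are constructed by trapping eigenvalues between
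nearby poles of $Z$. Deducing them from the density of the spectrum in the
secular surface, as above, follows the approach that Colin de Verdi\`ere
\cite{CdV} used for general graphs.

\begin{thebibliography}{LMRS}
\bibitem[ABB]{ABB} Alon L, Band R and Berkolaiko G 2021 Universality of nodal
count distribution in large metric graphs {\tt arXiv:2106.06096}
\bibitem[BG]{BG} Barra F and Gaspard P 2000 On the level spacing distribution
in quantum graphs {\it J.\ Stat.\ Phys.} {\bf 101} 283--319
\bibitem[BGn]{BGn} Berkolaiko G and Gnutzmann S 2026 Quantum graph models of
quantum chaos: an introduction and some recent applications
{\tt arXiv:2604.12690}
\bibitem[BKS]{BKS} Berkolaiko G, Keating J P and Smilansky U 2007 Quantum
ergodicity for graphs related to interval maps {\it Commun.\ Math.\ Phys.}
{\bf 273} 137--159
\bibitem[BKW]{BKW} Berkolaiko G, Keating J P and Winn B 2004 No quantum
ergodicity for star graphs {\it Commun.\ Math.\ Phys.} {\bf 250} 259--285,
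{\tt arXiv:math-ph/0308005}
\bibitem[CdV]{CdV} Colin de Verdi\`ere Y 2015 Semi-classical measures on
quantum graphs and the Gau\ss{} map of the determinant manifold
{\it Ann.\ Henri Poincar\'e} {\bf 16} 347--364, {\tt arXiv:1311.5449}
\bibitem[GP]{GP} Gil-Pelaez J 1951 Note on the inversion theorem
{\it Biometrika} {\bf 38} 481--482
\bibitem[KS]{KS} Kameni L and Schubert R 2014 Entropy of eigenfunctions on
quantum graphs {\tt arXiv:1405.5871}
\bibitem[KMW]{KMW} Keating J P, Marklof J and Winn B 2003 Value distribution of
the eigenfunctions and spectral determinants of quantum star graphs
{\it Commun.\ Math.\ Phys.} {\bf 241} 421--452
\bibitem[KU]{KU} Keating J P and Uebersch\"ar H 2022 Multifractal
eigenfunctions for quantum star graphs {\tt arXiv:2202.13634}
\bibitem[LMRS]{LMRS} Logan B F, Mallows C L, Rice S O and Shepp L A 1973 Limit
distributions of self-normalized sums {\it Ann.\ Probab.} {\bf 1} 788--809
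\bibitem[N]{N} Nietschmann M 2026 Multifractality of semiclassical measures on
star graphs {\tt arXiv:2607.08496}
\bibitem[W]{W} Weyl H 1916 \"Uber die Gleichverteilung von Zahlen mod.\ Eins
{\it Math.\ Ann.} {\bf 77} 313--352
\end{thebibliography}

\end{document}
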